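\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Real analytic integrability of the swinging Atwood's machine and of homogeneous potentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the swinging Atwood's machine has a real analytic first integral on a level of positive energy only when the mass ratio is $3$. This is a case of a classification. Let $r^kU(\varphi)$ be a non polynomial potential of real degree $k>0$, with $U$ real analytic, periodic and of positive mean, and a trigonometric polynomial if $k=1$ or $2$. If it has a real meromorphic integral on one level of positive energy, it is central or separates in parabolic coordinates. No complex extension of the integral is assumed. The singularity at the origin forces the integral to respect the branching of solutions in complex time.
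\end{abstract}

\section{Introduction}

In the swinging Atwood's machine a unit mass swings at distance $r$ from a pulley, and is pulled by a counterweight of mass $\mu$. If $\theta$ is the angle with the downward vertical, the Hamiltonian is
$$
H=\frac{p_r^2}{2(1+\mu)}+\frac{p_\theta^2}{2r^2}+gr(\mu-\cos\theta).
$$
Put $\omega=\sqrt{1+\mu}$ and $\theta=\omega\varphi$, and rescale $r$. We obtain a particle on a flat cone,
\begin{equation}\label{ham}
H=\frac12\Big(p^2+\frac{L^2}{r^2}\Big)+V,\qquad V=\frac12\,r^kU(\varphi),
\end{equation}
with $k=1$ and $U$ proportional to $\mu-\cos\omega\varphi$.

Tufillaro \cite{T} integrated the case $\mu=3$, and numerical experiments suggested that all the ratios $4n^2-1$ might be integrable. Casasayas, Nunes and Tufillaro \cite{CNT} excluded complex analytic integrals for $\mu>3$ by the monodromy method of Ziglin \cite{Z}. The ratios which escape the first variational equation were treated by Mart\'{\i}nez and Sim\'o \cite{MS}. Babelon, Talon and Capdequi Peyran\`ere \cite{BTC} found that infinitely many ratios have weak Painlev\'e expansions in the sense of \cite{RDG}, with the full number of constants. They concluded that these local expansions cannot decide integrability.

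These results concern the complex phase space. As is recalled in \cite{P}, complex non integrability may leave no trace in the real motion. Our aim is to decide the real question, for the machine and for the family (\ref{ham}). We call the system \emph{integrable} if, on a real energy level $H=E>0$, $r>0$, it has a non constant first integral which is a quotient of two real analytic functions. These functions are required to be periodic in $\varphi$, with one of the periods of $U$. Nothing is assumed at $r=0$, or about other energies.

\begin{theorem}\label{sam}
For $\mu>0$, the swinging Atwood's machine is integrable if and only if $\mu=3$.
\end{theorem}

\begin{theorem}\label{main}
Let $k>0$ be real, and let $U$ be real analytic and periodic, with positive mean. Assume that $V$ is not a polynomial in $r\cos\varphi$ and $r\sin\varphi$. If $k=1$ or $2$, assume also that $U$ has finitely many harmonics. Then (\ref{ham}) is integrable if and only if either $U$ is constant, or $k$ is an integer and
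\begin{equation}\label{par}
U=\alpha\cos^{2k+2}\frac{\varphi-\varphi_0}{2}+\beta\sin^{2k+2}\frac{\varphi-\varphi_0}{2}
\end{equation}
for some real $\alpha,\beta,\varphi_0$.
\end{theorem}

The closest earlier classification is that of Combot \cite{C1,C2}. It concerns real analytic potentials of negative degree, with integrals meromorphic on a complex domain invariant under complex dilations. It rests on the theory of Morales, Ramis and Sim\'o \cite{MR,MRS}. We borrow two ideas from it: to work at a maximum of $U$, and to fix the Taylor coefficients of $U$ one after the other by higher variational equations. In the real domain, Ziglin \cite{Z2} excluded analytic integrals for several particular systems, and Shibayama \cite{S} gave a sufficient condition of non integrability for homogeneous potentials by blowing up the singularity.

Our starting point is different. We construct formal Darboux coordinates at the origin, analogous to the Kowalevski constants of \cite{BTC}. In these coordinates the passage near the origin is not analytic in the angular momentum. Its branching defines a formal Hamiltonian $G$, with which every real integral must commute. This settles the machine and all non integer degrees. For integer degrees it implies that the complex holonomy of a radial orbit preserves the level curves of the integral, and we determine when this can happen.

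\section{Hamiltonian setup.}

By scaling we take $E=1/2$, and we may multiply $U$ by any positive constant. We let $\varphi$ run over $\R$. The orbits are the characteristics of $d\vartheta$, where $\vartheta=p\,dr+L\,d\varphi$. We shall use two sets of coordinates.

Near the origin, put $v=\sqrt{1-2V}$ and
$$
p=v\cos\psi,\quad L=rv\sin\psi,\quad \chi=\varphi+\psi,\quad \tau=r\cos\psi,\quad \ell=r\sin\psi .
$$
For free motion $\chi$ is the direction of the line, $\ell$ is the impact parameter and $\tau$ is the abscissa. We have $\vartheta=v(d\tau+\ell\,d\chi)$, and in the time $ds=v\,dt/r$,
\begin{equation}\label{flow}
\frac{dr}{ds}=r\cos\psi,\qquad \frac{d\psi}{ds}=-\sin\psi+O(r^k),\qquad \frac{d\chi}{ds}=O(r^k).
\end{equation}
A single harmonic reads
\begin{equation}\label{harm}
r^ke^{ij\varphi}=e^{ij\chi}(\tau-i\ell)^{(k+j)/2}(\tau+i\ell)^{(k-j)/2}.
\end{equation}

Next, suppose that $U'(0)=0$ and $U(0)=1$. The radial orbit $\varphi=L=0$ leaves the origin with $p=1$ and returns with $p=-1$. Near it we take $p$ as time, so that the Hamiltonian is $\Hc=r(p,\varphi,L)$. Put
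$$
\kappa=1/k,\quad u=1-p^2,\quad x=u^\kappa,\quad R=U^{-\kappa}=1+r_2\varphi^2+r_3\varphi^3+\cdots .
$$
Solving the energy relation gives
\begin{equation}\label{Hp}
\Hc=xR-\frac{\kappa L^2}{uxR}-\frac{\kappa(3\kappa+1)L^4}{2u^2x^3R^3}+O(L^6).
\end{equation}
The linearized equations are $L=-ux\varphi'/2\kappa$ and
\begin{equation}\label{lin}
(ux\varphi')'=\nu x\varphi,\qquad \nu=4\kappa r_2=-2\kappa^2U''(0).
\end{equation}
The exponents of (\ref{lin}) at $p=\pm1$ are $0$ and $-\kappa$. At infinity $\varphi\sim p^e$, where $e^2+(1+2\kappa)e+\nu=0$. We write these roots as $e_\pm=-\frac12-\kappa\pm\Delta$.

In the variables $(p,\varphi,L/r)$ the direction field is holomorphic near the complex leaf $\varphi=L=0$, $p\ne\pm1$. On the transversal $p=0$, let $\sigma$ be the holonomy around $p=1$, and let $\iota(\varphi,L)=(\varphi,-L)$ be time reversal. They generate a group $\Gc$, in which $\iota\sigma\iota$ is the holonomy around $p=-1$. The map $\sigma$ multiplies the area form by $\zeta=e^{2\pi i\kappa}$.

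An element of $\Gc$ tangent to the identity preserves area. It is therefore $\exp X_K$ for a formal Hamiltonian $K$ of order at least $3$. We call the lowest homogeneous part of $K$ its \emph{leading form}. We shall use the usual first order formula. Suppose that two Hamiltonians $\Hc$ first differ by a term $\delta\Hc$ of degree $N\ge3$ in $(\varphi,L)$. Then, for a loop with trivial linear holonomy, their $K$'s differ by
\begin{equation}\label{mel}
\oint\delta\Hc\,dp+\hbox{terms of degree}>N,
\end{equation}
where the integral is taken along the solutions of (\ref{lin}).

\section{The integrable cases.}

If $U$ is constant, $L$ is conserved. For the classical family (\ref{par}), with $\varphi_0=0$, put $q_1=\sqrt{2r}\cos(\varphi/2)$ and $q_2=\sqrt{2r}\sin(\varphi/2)$. The energy relation separates:
$$
I\equiv p_2^2-q_2^2+2^{-k}\beta q_2^{2k+2}=-\big(p_1^2-q_1^2+2^{-k}\alpha q_1^{2k+2}\big).
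$$
So $I$ is an analytic integral of period $2\pi$. When $\alpha=\beta$, the function $I^2$ has period $\pi$. This covers $\mu=3$, because $3-\cos2\varphi$ is of the form (\ref{par}) with $k=1$, $\alpha=\beta$ and $\varphi_0=\pi/2$.

We note three properties of $I$ for later use. It vanishes on the orbits which meet the origin. Near the orbit $\varphi=0$ it starts with the non degenerate form $p_2^2-q_2^2$. Finally it is $r$ times a holomorphic function of $(p,\varphi,L/r)$, so it is invariant under the holonomies tangent to the identity.

From now on $U$ is non constant, of positive mean, $V$ is not a polynomial, and $F$ is a non constant integral. We may assume that $F$ is invariant under time reversal. Indeed, the sum and the product of $F$ and its reversal cannot both be constant.

\section{Analysis at the origin.}

\subsection{Darboux coordinates.}

A \emph{series} is a formal sum of terms $r^\lambda(\log r)^jh(\chi,\psi)$ with $h$ analytic. The degree $\lambda$ lies in $\mathbb N+k\mathbb N$, and there are finitely many terms of each degree. We use the outgoing chart $-\pi<\psi<\pi$ and the incoming chart $0<\psi<2\pi$, with $\chi\in\R$. They overlap in two \emph{half turns}, $\ell>0$ and $\ell<0$. On the second one the two values of $\chi$ differ by $2\pi$.

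On the outgoing chart we look for series
$$
a=\chi+\sum_{n\ge1}a_n,\quad b=\ell+\sum_{n\ge1}b_n,\quad T=\tau+\sum_{n\ge1}T_n,\qquad \vartheta=b\,da+dT,
$$
with $a_n$ of degree $nk$ and $b_n,T_n$ of degree $nk+1$. At step $n$ we must solve
$$
b_n\,d\chi+\ell\,da_n+dT_n=A\,d\tau+B\,d\ell+C\,d\chi ,
$$
where the right side is known. A solution is
\begin{equation}\label{rec}
\partial_\tau S_n=A,\quad a_n=\partial_\ell S_n-B,\quad b_n=C-\partial_\chi S_n,\quad T_n=S_n-\ell a_n .
\end{equation}
To define $S_n$, expand $A$ near $\psi=0$ in the monomials $\ell^i\tau^{nk-i}(\log\tau)^j$, integrate term by term, and continue along the lines $\ell=\hbox{const}$. The first step gives
\begin{equation}\label{first}
a_1=-\partial_\ell S,\qquad b_1=\partial_\chi S-\ell V,\qquad S=\int V\,d\tau .
\end{equation}
The same construction near $\psi=\pi$ gives series $a^{\rm in},b^{\rm in},S^{\rm in}$ on the incoming chart.

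Since $d\vartheta=db\wedge da$, the series $a$ and $b$ are formal first integrals. Let $\Oc$ be the ring of complex valued analytic functions on $\R$. The lowest term of any formal first integral is killed by $\partial_\tau$, so it is a function of $\chi$ and $\ell$. By induction, on a half turn every formal first integral is a sum of terms $f(a)|b|^\lambda(\log|b|)^j$ with $f\in\Oc$. On the whole outgoing chart, analyticity at $\psi=0$ shows that it belongs to $\Oc[[b]]$.

\begin{lemma}\label{asy}
Fix $r_0$ small. Let $(\xi,\eta)$ be the value of $(\varphi,L)$ when the orbit of a point near the origin leaves the disc $r<r_0$. As $r\to0$, $\xi$ and $\eta$ have asymptotic expansions $\hat\xi(a,b)$ and $\hat\eta(a,b)$ in $\Oc[[b]]$, with $d\hat\eta\wedge d\hat\xi=db\wedge da$. The expansions are uniform on compact subsets of the outgoing chart, and for $(\chi,\psi)$ in a small complex neighbourhood of a point of $\psi=0$.
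\end{lemma}

\begin{proof}
Near $\psi=0$, (\ref{flow}) gives $d\psi/d\log r=-\tan\psi+O(r^k)$ and $d\chi/d\log r=O(r^k)$. Hence $\xi$ is holomorphic for $|{\rm Im}\,\chi|<\delta$, $|\psi|<\delta$, and $\xi-\chi$ is bounded there, uniformly in $0<r\le r_0$.

Given $N$, truncate $a,b$ to finite sums $\tilde a,\tilde b$ such that $d\tilde a/ds=O(r^N)$ and $d\tilde b/ds=O(r^{N+1})$. For small fixed $r$, $(\tilde a,\tilde b/r)$ are coordinates close to $(\chi,\sin\psi)$. So we can write $\xi=\sum_m f_m(\tilde a;r)\,\tilde b^m$ for $|\tilde b|<\delta r/2$. Since $\xi$ is conserved, the Cauchy inequalities give $\partial f_m/\partial\log r=O(r^{N-m})$. Thus $f_m(a;r)=f_m(a)+O(r^{N-m})$ for $m<N$, with $f_m$ holomorphic in a strip.

Now start at radius $r$ in one of the stated domains, and follow the orbit to radius $\sqrt r$. On the way $\tilde a$ and $\tilde b$ change by $O(r^{N/2})$, and $\tilde b=O(r)$. The previous estimates, applied at radius $\sqrt r$, give
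$$
\xi=\sum_{m<N}f_m(\tilde a)\,\tilde b^m+O(r^{N/2}).
$$
The same holds for $\eta$. The expansions can be differentiated in the complex domain, and $d\eta\wedge d\xi=d\vartheta$ gives the Jacobian.
\end{proof}

Thus $(a,b)$ are formal coordinates on the section $r=r_0$ along the analytic curve $b=0$. This curve consists of the orbits which issue from the origin, and $a$ is their initial direction. For generic $r_0$, the restriction of $F$ to the section gives a non constant element $F^+(a,b)$ of the fraction field of $\Oc[[b]]$. The incoming section gives $F^-$ in the same way. Asymptotic expansions are unique, so
\begin{equation}\label{match}
F^+(a,b)=F^-(a^{\rm in},b^{\rm in})\quad\hbox{on both half turns,}
\end{equation}
as an identity between quotients of series. We call \emph{matched} any $F^+$ in this fraction field for which such an $F^-$ exists. Matched elements form a field.

\subsection{Passing by the origin.}

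Suppose for a moment that $k$ is an integer. Let $w(\chi)$ be the coefficient of $\ell^{k+1}/\tau$ in the expansion of $V$ near $\psi=0$. By (\ref{harm}), $w$ is obtained by multiplying the harmonic $e^{ij\varphi}$ of $U$ by a polynomial in $j$ of degree $k+1$. Its roots are $j=k,k-2,\dots,-k$. So $U\mapsto w$ is a differential operator of order $k+1$, whose kernel corresponds to the polynomial potentials. Put
$$
c_\pm(a)=w(a)+(-1)^{k+1}w(a\mp\pi).
$$

\begin{lemma}\label{G}
If $k$ is an integer, then $U$ has period $2\pi$. For every $k>0$ there is a series
$$
G=c(a)\,b^{k+1}+\sum_{n\ge2}G_n(a,\log b)\,b^{nk+1},\qquad c\not\equiv0,
$$
with coefficients in $\Oc$, such that $\{G,F^+\}=0$ for every matched $F^+$. For integer $k$ we require here that $F^+$ have period $2\pi$. The frequencies of $c$ are among those of $U$, and $c=c_+$ if $k$ is an integer and $c_+\not\equiv0$.
\end{lemma}

\begin{proof}
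On the half turn $\ell>0$ we have $(a^{\rm in},b^{\rm in})=\Pi(a,b)$. This formal map preserves area, so $\Pi=\exp X_W$ with $W=\sum_{n\ge1}W_n(a,\log b)\,b^{nk+1}$. By (\ref{first}) the first term of $W$ is, up to sign, $S-S^{\rm in}$. This is the finite part of $\int_{-\infty}^{\infty}V\,d\tau$. On the other half turn we have a similar map $\exp X_{W'}$, followed by the translation of $a$ by $2\pi$.

The substitution $b\to e^{2\pi i}b$ fixes $F^\pm$ and changes $\Pi$ into a map $\tilde\Pi$. From $F^-\circ\Pi=F^+=F^-\circ\tilde\Pi$ we see that $F^+$ is invariant under $\Pi^{-1}\tilde\Pi=\exp X_G$. Each coefficient of $\exp(tX_G)$ is a polynomial in $t$. Invariance for all integers $t$ therefore gives $\{G,F^+\}=0$. The first term of $G$ is the variation of the first term of $W$. We normalize $G$ by a constant factor.

If $k$ is not an integer, this variation is a non zero multiple of the finite part itself. The mean of the finite part over $\chi$ is
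$$
\frac12\,\langle U\rangle\,\ell^{k+1}\,\frac{\sqrt\pi\,\Gamma(-\frac{k+1}2)}{\Gamma(-\frac k2)}\ne0,
$$
and we are done.

Let $k$ be an integer. The terms in $1/\tau$ of $V$ at $\tau\to\pm\infty$ show that the coefficient of $\ell^{k+1}\log\ell$ in the finite part is $c_+$. If $c_+\not\equiv0$ we have found $G$, with $c=c_+$.

For $F^+=f(a)b^m+\cdots$, the lowest term of $\{G,F^+\}=0$ reads
\begin{equation}\label{fc}
(k+1)\,c\,f'=m\,c'f .
\end{equation}
If $m=0$ then $f$ is constant, and we subtract it from $F$. So we may take $m\neq0$. The other half turn gives (\ref{fc}) with $c_-$ in place of $c_+$. Hence $c_-(a)=(-1)^{k+1}c_+(a+\pi)$ is a constant multiple of $c_+(a)$. Since $c_+$ is real and periodic, $c_+(a+\pi)=\pm c_+(a)$. Thus $c_+$ has only integer frequencies, and this is also true when $c_+\equiv0$. The multiplier which sends $U$ to $c_+$ vanishes only at integers. So $U$ has period $2\pi$.

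There remains the case $c_+\equiv0$. Then all the frequencies of $U$ have the parity of $k$, and $V(-\tau,-\ell)=(-1)^kV(\tau,\ell)$. It follows that the first term of $W'$ is $-W_1b^{k+1}$. If $F^+$ has period $2\pi$, so has $F^-$, and $F^+$ is invariant under $\Pi^{-1}\exp X_{W'}$. We define $G$ by this map, so that $c$ is proportional to $W_1$. Since $V$ is not a polynomial, $U$ has a harmonic $j\ge k+2$. The function (\ref{harm}) is then rational in $\tau$, with a single pole, and its residue there is not zero. The finite part of its integral is $\pm\pi i$ times this residue. Hence $W_1\not\equiv0$.
\end{proof}

For integer $k$ the period of $F$ is commensurable with $2\pi$. Replacing $F$ by a non constant symmetric function of its translates, we assume that it has period $2\pi$. By (\ref{fc}), after subtracting a constant or inverting $F$, we also assume that its order $m$ along $b=0$ is positive. These operations preserve the invariance under time reversal.

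\subsection{Zeroes of the integral.}

We use the following theorem \cite{MN}: the kernel of a non zero derivation of $\C[[X,Y]]$ is either $\C$ or of the form $\C[[h]]$.

\begin{lemma}\label{div}
Let $F^+$ commute with $G$ and have order $m>0$ in $b$. Expand it at the point $(a_0,0)$.

(i) If $c(a_0)\ne0$, then $F^+$ is $b^m$ times a unit.

(ii) If $c(a_0)=0$, then $k$ is rational, say with denominator $q$. Both $F^+$ and $G$ are formal power series in $a-a_0$ and $b^{1/q}$, and their divisors satisfy
$$
{\rm div}\,G=\frac{k+1}{m}\,{\rm div}\,F^+ .
$$
\end{lemma}

\begin{proof}
Let $J=g(a)b+\cdots$, on an interval where $g\neq0$. The lowest term of a series commuting with $J$ is a function of $gb$. By induction such a series is $\sum_\lambda J^\lambda Q_\lambda(\log J)$, where the $Q_\lambda$ are polynomials with constant coefficients. In case (i) take $J=G^{1/(k+1)}$. Its coefficients are analytic at $a_0$, hence so are those of $F^+$, and $f(a_0)\neq0$.

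In case (ii), (\ref{fc}) shows that $f^{k+1}$ is proportional to $c^m$. Comparing the orders at $a_0$, we see that $k$ is rational. Take $J=(F^+)^{1/m}$ to the right of $a_0$, and expand $G$ as above. Suppose that $Q_\lambda$ is the first non constant polynomial. The coefficient of $b^\lambda(\log b)^0$ in $G$ is then $g^\lambda Q_\lambda(\log g)$ plus a Puiseux series in $a-a_0$. This is not analytic, because $g(a_0)=0$. So $G$ contains no logarithms, and it is a power series in $a-a_0$ and $b^{1/q}$.

Write $F^+=A/B$ with $A,B$ coprime in this ring. If both vanished at the origin, the curves $A=tB$, $t\in\C$, would give infinitely many branches invariant under $X_G$. The series $G$ would vanish on all of them, which is impossible. As $F^+$ vanishes on $b=0$, $B$ is a unit. By \cite{MN}, $F^+$ and $G$ are powers of one series $h$, up to units. The ratio of the exponents is read on $b=0$.
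\end{proof}

\section{The non integrable cases.}

\subsection{The radial orbit.}\label{rad}

Let $\varphi=0$ be a critical point with $U(0)=1$. We transport the formal coordinates $(a,b)$ along the radial orbit to the transversal $p=0$, and put $b_+=b$, $b_-=b\circ\iota$. The curve $\Gamma_+=\{b_+=0\}$ consists of orbits coming from the origin, and $\Gamma_-=\{b_-=0\}$ of orbits going to it. Their tangent lines $\Lambda_\pm$ correspond to the solutions of (\ref{lin}) regular at $p=\pm1$. Since $F\circ\iota=F$, \emph{the integral has order $m$ along both curves.}

If $\Lambda_+=\Lambda_-$, the common solution is entire with polynomial growth. So it is a polynomial, of degree $n$ say, and
\begin{equation}\label{geg}
-\nu=n(n+1+2\kappa).
\end{equation}
At a maximum of $U$ we have $\nu\geq0$. If $\nu>0$, the curves $\Gamma_\pm$ are therefore transversal. If $\nu=0$, write $R=1+r_n\varphi^n+\cdots$ with $r_n\ne0$ and $n\ge3$. On the orbit issuing in the direction $a$ we have $\varphi=a+O(a^{n-1})$, and $dL/dp=-nr_nxa^{n-1}$ to leading order. Hence
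\begin{equation}\label{tang}
\Gamma_\pm:\quad L=\pm\gamma\,\varphi^{n-1}+\cdots,\qquad \gamma=nr_n\int_0^1x\,dp\ne0 .
\end{equation}
In both cases \emph{$\Gamma_+\ne\Gamma_-$ at a maximum of $U$.}

Now let $k$ be an integer. The substitution $r\to\zeta r$, $\log r\to\log r+2\pi i\kappa$ acts on series and multiplies $\vartheta$ by $\zeta$. It sends $a,b$ to formal first integrals on the outgoing chart, so it has the form
\begin{equation}\label{sig}
a\to a+O(b^k),\qquad b\to\zeta b+O(b^{k+1}).
\end{equation}
It acts on the incoming chart as well, and it preserves (\ref{match}). So it sends $F^+$ to another matched element, of the same order and period.

This substitution is the holonomy $\sigma$. Indeed, along the radial orbit the transversal Taylor coefficients of the transported coordinates solve linear systems with a regular singular point at $r^k=0$. By Lemma \ref{asy} their asymptotic expansions are the coefficients of the series $a,b$. These expansions therefore converge, and their formal monodromy is the true one.

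By Lemmas \ref{G} and \ref{div}, $F$ and $F\circ\sigma$ are formal power series which commute with $G$, hence with each other, and they have the same divisor. Together with $F\circ\iota=F$, this gives the main consequence of real integrability:
\begin{equation}\label{hol}
{\rm div}(F\circ h)={\rm div}\,F,\qquad \{F\circ h,F\}=0\qquad\hbox{for all }h\in\Gc .
\end{equation}

We record one more fact. Suppose that $k\ge2$, that $\nu>0$, and that the linear part of $\sigma$ preserves $\Lambda_-$. The solution regular at $p=-1$ is then $(1-p)^{-\kappa}$ times a polynomial. Since $e_\pm$ have negative real parts, this polynomial is constant. So
\begin{equation}\label{dih}
\nu=\kappa(1+\kappa),\qquad U''(0)=-\frac{k+1}2,\qquad \varphi=A(1+p)^{-\kappa}+B(1-p)^{-\kappa},
\end{equation}
the last formula being the general solution of (\ref{lin}).

\subsection{Example: the swinging Atwood's machine.}

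We can already prove Theorem \ref{sam}. Here $w=(U+U'')/4$ is proportional to $1+\cos\omega\varphi$. By Lemma \ref{G}, $\omega$ is an integer, so $\mu=\omega^2-1\ge3$. Note that Tufillaro's ratios $4n^2-1$ pass this first test.

Consider the vertical orbit $\theta=0$. We have $c(0)=w(0)+w(-\pi)\ne0$. By Lemma \ref{div}, $F$ vanishes only on $\Gamma_+$, so $\Gamma_-=\Gamma_+$. Equation (\ref{geg}) becomes
$$
2\,\frac{\mu+1}{\mu-1}=n(n+3).
$$
For $\mu\ge3$ the left side lies in $]2,4]$. Hence $n=1$ and $\mu=3$. \qed

\medskip
In the rest of this section $\varphi=0$ is a maximum of $U$, and $U(0)=1$. Since $F$ vanishes on $\Gamma_-\ne\Gamma_+$, we are in case (ii) of Lemma \ref{div}.

\subsection{Non integer degree.}

The pull back of the smooth curve $\Gamma_-$ to the variables $(a,b^{1/q})$ is reduced, because the covering is ramified only along $b=0$. So $F$ has order $m$ along each of its components, and $G$ has order $k+1$. The order of a power series along a curve is an integer. Therefore $k$ is an integer, and Theorem \ref{main} holds for all non integer degrees.

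\subsection{Integer degree $k\ge3$.}

\paragraph{The linear holonomy is finite.}
Suppose first that $\nu=0$. The branches of ${\rm div}\,F$ of the form $L=t\varphi^{n-1}+\cdots$ give a finite non empty set of values $t\in\C$. By (\ref{tang}) and (\ref{sig}), $\sigma$ acts on $t$ as a non trivial rotation about $\gamma$, and $\iota\sigma\iota$ as one about $-\gamma$. Their commutator is a non zero translation. This contradicts (\ref{hol}), so $\nu>0$.

Let $F_0$ be the lowest homogeneous part of $F$ on the transversal, and $D$ its degree. The group $\Gc_1$ of linear parts of $\Gc$ permutes the lines of $F_0=0$, which include $\Lambda_+\neq\Lambda_-$. If there are at least three lines, its projective image is finite. If there are two, this image is dihedral of order $2k$. The determinants lie in a finite group, so $\Gc_1$ is finite.

Moreover $\Gc_1$ has no invariant line. Otherwise it would be abelian, and $\iota$ would preserve the line $\Lambda_+$ of fixed points of the linear part of $\sigma$. In particular every line has multiplicity at most $D/2$ in $F_0$.

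\begin{lemma}\label{pow}
The leading form $K$ of a non trivial $h\in\Gc$ tangent to the identity is a constant times a rational power of $F_0$.
\end{lemma}

\begin{proof}
Let $N$ be the degree of $K$. We must show that $\{K,F_0\}=0$. If not, this bracket is the lowest part of $F\circ h-F$, up to sign. By (\ref{hol}) it is proportional to $F_0^{(N+D-2)/D}$.

Take a line of multiplicity $m_i\ge1$ in $F_0$ and $n_i$ in $K$. Either $n_i=Nm_i/D$, or the line has multiplicity exactly $n_i+m_i-1$ in the bracket. In the second case $n_i=Nm_i/D+1-2m_i/D$. Thus always $n_i\ge Nm_i/D$. Since $\sum n_i\le N$, equality holds for all $i$. Then $K$ is a power of $F_0$ and the bracket vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{twist}
Some element of $\Gc$ tangent to the identity has a leading form of degree $3$ or $4$.
\end{lemma}

\begin{proof}
Suppose not. Take $N=3$ if $r_3\neq0$, and $N=4$ otherwise. Let $\Hc_N$ be the part of degree $N$ of (\ref{Hp}), and put $y=u\varphi'$. Then $\Hc_N=x\sum_jh_j\varphi^{N-j}y^j$. For $N=3$ only $h_0=r_3$ is present. For $N=4$ the coefficients are $h_0,h_2,h_4$, constant multiples of $1$, $u^{-1}$, $u^{-2}$, and $h_4\ne0$.

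The solutions of (\ref{lin}) are algebraic. By (\ref{mel}), $\Hc_N\,dp$ has no periods on the corresponding finite covering. So it has a primitive $x\sum_jc_j(p)\varphi^{N-j}y^j$ with algebraic $c_j$, which satisfy
\begin{equation}\label{sys}
c_j'+2\kappa(j-1)\frac pu\,c_j+\frac{N-j+1}{u}\,c_{j-1}+(j+1)\nu\,c_{j+1}=h_j,\qquad 0\le j\le N .
\end{equation}
Averaging over conjugates and over $p\to-p$, we may take the $c_j$ rational, with $c_j(-p)=(-1)^{j+1}c_j(p)$.

Finite poles can occur only at $p=\pm1$. Let $s\ge1$ be the highest order of a pole there, and $j$ the least index for which it occurs. Since $s+\kappa(j-1)\ne0$, the left side of (\ref{sys}) has a pole of order $s+1$. This forces $j=4$ and $s=1$. So $c_4$ has at most simple poles, and the other $c_j$ are polynomials.

At infinity put $d=\max_j(j+\deg c_j)$, an odd integer. If $d>1$, the leading terms solve the homogeneous indicial system. Hence $d+2\kappa+(N-i)e_++ie_-=0$ for some $i$, that is
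\begin{equation}\label{res}
d\in\tfrac32+\kappa+(2\mathbb Z+1)\Delta\quad(N=3),\qquad d\in2+2\kappa+2\mathbb Z\Delta\quad(N=4).
\end{equation}
The monodromy at infinity in the variable $u$ is the product of $\sigma$ and $\iota$, and its exponent difference is $\Delta$. So $\Delta$ is rational, and its denominator $n$ is the projective order of this product. By the list of finite subgroups of $PGL_2(\C)$, either $n=2$, or $(k,n)$ is one of
$$
(3,3),\ (3,5),\ (5,3),\ (5,5),\ (3,4),\ (4,3).
$$
For $n=2$ and for the last two pairs, the numbers (\ref{res}) are not integers. For the first four pairs they have an even denominator if $N=3$, and an even numerator if $N=4$. They are never odd integers. Hence $\deg c_j\le1-j$ for all $j$.

For $N=3$ this gives $c_2=c_3=0$. The equations $j=2,1,0$ then give in turn $c_1=0$, $c_0=0$ and $r_3=0$. For $N=4$ it gives $c_3=0$. Also $c_4=0$, since it has at most two simple poles and degree at most $-3$. The equation $j=4$ then gives $h_4=0$. Both conclusions are false.
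\end{proof}

\paragraph{The integral vanishes only on $\Gamma_\pm$.}
Let $K$ be a leading form of the least degree $N\le4$. By Lemma \ref{pow} it is unique up to a factor. The lines $\Lambda_\pm$ have the same multiplicity in $K$, since they do in $F_0$. This multiplicity is $1$ or $2$.

Suppose that it is $1$. Then $K$ contains the monomial $a^{N-1}b$, so the linear part of $\sigma$ multiplies both $K$ and the area form by $\zeta$. Hence it fixes $X_K$, and so does the linear part of $\iota\sigma\iota$. Consider the group of jets of order $N-1$ generated by $\sigma$ and $\iota\sigma\iota$. Its elements tangent to the identity form a central subgroup of finite index. This subgroup is infinite, because it contains the square of the element with leading form $K$.

On the other hand, by (\ref{sig}) the Hamiltonian of $\sigma^k$ is divisible by $b^{k+1}$. It cannot start with a multiple of $K$, so both generators have finite order as jets. By Schur's theorem, a group whose centre has finite index has a finite commutator subgroup. Our group also has a finite abelianization, so it is finite. This is a contradiction.

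The multiplicity is therefore $2$, and $N=4$. Thus $F_0=0$ consists of the two lines $\Lambda_\pm$, and (\ref{dih}) holds. In the notation of (\ref{dih}), \emph{every leading form is a multiple of a power of $AB$, and $(AB)^2$ occurs.}

\paragraph{The potential is parabolic.}
Put $U_0=\cos^{2k+2}(\varphi/2)+\beta\sin^{2k+2}(\varphi/2)$, and choose $\beta$ so that $U^{-\kappa}$ and $U_0^{-\kappa}$ have the same coefficient of $\varphi^{2k+2}$. By (\ref{dih}) they agree to second order. Suppose that they first differ by $\delta\varphi^N$, with $\delta\neq0$. Then $N\ge3$ and $N\ne2k+2$. For a loop with trivial linear holonomy, the Hamiltonians $K$ and $K^0$ of the two holonomies differ to lowest order by
$$
M(A,B)=\delta\oint u^\kappa\big(A(1+p)^{-\kappa}+B(1-p)^{-\kappa}\big)^N dp .
$$

By (\ref{hol}) a power of $\exp X_K$ preserves $\Gamma_+$. So $X_K$ is tangent to $\Gamma_+$, and $K$ vanishes on it. The same is true for $U_0$, thanks to the integral $I$. The two curves $\Gamma_+$ differ only at order $N-1$. Hence $M(A,0)=0$, that is
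$$
\oint(1-p)^\kappa(1+p)^{-(N-1)\kappa}\,dp=0
$$
for all these loops. If $N\le k$, this fails for the Pochhammer loop, which gives a non zero multiple of the positive integral over $[-1,1]$. If $N=k+1$, it fails for the $k$--fold loop around $p=-1$, which gives a residue. So $N\ge k+2\ge5$.

Let $K_1$ correspond to $\sigma^k$, and let $K_2$ correspond to a loop with leading form $t(AB)^2$, $t\ne0$. Both $K_1^0$ and $K_2^0$ commute with $I$, so $\{K_1^0,K_2^0\}=0$. Moreover $K_1$ has no term of degree at most $4$, being divisible by $b^{k+1}$. Therefore
$$
\{K_1,K_2\}=t\,\{M_1,(AB)^2\}+\hbox{terms of degree}>N+2 .
$$
If the first term is not zero, it is the leading form of a commutator, so it is a multiple of a power of $AB$. But a bracket with $(AB)^2$ contains no such monomial. So this term is zero, and $M_1$ is a multiple of a power of $AB$.

Now the coefficient of $A^{N-k-1}B^{k+1}$ in $M_1$ is given by the residue at $p=1$ of $(1-p)^{-1}(1+p)^{(k+2-N)\kappa}$, which is not zero. Hence $N=2k+2$, which was excluded. We conclude that $U=U_0$, and Theorem \ref{main} holds for $k\ge3$.

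\subsection{Degrees $1$ and $2$.}

Here $U$ is a trigonometric polynomial of period $2\pi$. So is $c$, and $c$ is not constant since $c(0)=0$. We first show that $U$ has degree at most $k+1$.

Keep $\chi$ and $\ell>0$ fixed, and let $\psi$ run from $i\epsilon$ to $2\pi+i\epsilon$. Then $\tau=\ell\cot\psi$ turns twice around $-i\ell$. By (\ref{harm}), for integers $d\geq0$ and $j$,
\begin{equation}\label{per}
\oint r^de^{ij\varphi}\,d\tau\ne0\quad\hbox{if and only if}\quad j\in\{d+2,\,d+4,\dots\}.
\end{equation}
Continued along this loop, $(a,b)$ becomes $\Theta(a,b)$, where $\Theta=\exp X_M$ and $M=\sum_n m_nb^{nk+1}$. By (\ref{match}) the expansion of $F$ comes back to itself, except that $\log r$ changes by $\pm2\pi i$. So $F^+\circ\Theta=F^+\circ\sigma^{\pm k}$, and $F^+\circ\Theta-F^+$ commutes with $G$.

Put $g=c^{1/(k+1)}$, and suppose that $m_1,\dots,m_{n-1}$ vanish, with $n\le2$. By (\ref{fc}), $\{m_nb^{nk+1},(gb)^m\}$ is a constant multiple of $(gb)^{m+nk}$. Integrating this relation, we find
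\begin{equation}\label{mn}
m_n=g^{nk+1}\Big(C_1+C_2\int\frac{da}{g}\Big).
\end{equation}
As ${\rm Im}\,a\to\pm\infty$, $g$ grows exponentially, and the integral tends to a limit with a remainder of exact order $1/g$. So $m_n=O(g^{nk+1})$, and $m_n$ is unbounded in both directions unless it is zero.

Up to sign $m_1\ell^{k+1}=\oint V\,d\tau$. By (\ref{per}) it has only positive frequencies, so it is bounded in one direction. Hence $m_1=0$, and $U$ has no harmonic $j\ge k+2$ with the parity of $k$.

The primitive $S$ is now single valued along the loop. The second step of (\ref{rec}) has $A=-V^2/2+b_1\partial_\ell V$. From $\partial_\chi V=\ell\partial_\tau V-\tau\partial_\ell V$ we get $\partial_\tau b_1=-\tau\partial_\ell V$. Integration by parts gives, up to sign,
$$
m_2\ell^{2k+1}=\oint A\,d\tau=-\frac12\oint\big(V^2+(\partial_\ell S)^2\big)\,d\tau .
$$
Since $\oint\partial_\ell S\,d\tau=\oint\partial_\tau b_1\,d\tau=0$, this does not depend on the choice of the primitive. We take it homogeneous, so that $\ell\,\partial_\ell S=(k+1)S-\tau V$. Then
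$$
m_2\ell^{2k+3}=-\frac12\oint\big(r^2V^2+(k+1)(k+2)S^2\big)\,d\tau .
$$

Let $j$ be the degree of $U$, and suppose that $j\ge k+2$. The coefficient of $e^{2ija}$ in $m_2$ comes from the top harmonic alone. For this harmonic $\partial_\tau(r^2V)=((k+2)\tau+ij\ell)V$, which gives $(k+2)\oint S^2d\tau=2\oint r^2V^2d\tau$. The last integral in the formula for $m_2$ thus equals $(2k+3)\oint r^2V^2d\tau$. By (\ref{per}) it is not zero, so $m_2$ has degree $2j$. But (\ref{mn}) bounds this degree by $j(2k+1)/(k+1)<2j$. This proves that $j\le k+1$.

All the frequencies of $w$ now have the parity of $k+1$, so $c=2w$ and $w(a+\pi)=\pm w(a)$. By Lemma \ref{div}, $G$ is divisible by $(b_+b_-)^{k+1}$. So $w$ vanishes to order at least $k+1$ at $0$, and also at $\pi$. It has at most $2k+2$ zeroes in a period, so the order is exactly $k+1$. It follows that $\Gamma_\pm$ are transversal, that $\nu>0$, and that ${\rm div}\,F$ has no other branch. We then have $U''(0)=-(k+1)/2$. For $k=2$ this follows from (\ref{hol}) and (\ref{dih}), and for $k=1$ from $w(0)=0$.

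Finally we compare $U$ with $\cos^{2k+2}(\varphi/2)$. The function $\cos^{2k+2}(\varphi/2)+(-1)^k\sin^{2k+2}(\varphi/2)$ defines a polynomial potential. So $\cos^{2k+2}(\varphi/2)$ also has $w=O(\varphi^{k+1})$. It agrees with $U$ up to order $2\geq k$, and $U\mapsto w$ is a differential operator of order $k+1$. The difference is therefore $O(\varphi^{2k+2})$. A trigonometric polynomial of degree at most $k+1$ with such a zero is a multiple of $\sin^{2k+2}(\varphi/2)$. This gives (\ref{par}), and completes the proof of Theorem \ref{main}. \qed

\section{Conclusion.}

The swinging Atwood's machine has no real analytic integral except for the mass ratio $3$. Within the class of Theorem \ref{main}, the only integrable systems are the central and the parabolic ones, whatever the degree and the angle of the cone.

The proof shows why singularities in complex time bear on real integrability for these systems. Darboux coordinates exist at the origin for every potential, just as the Kowalevski constants of \cite{BTC} exist for many mass ratios. They do not by themselves distinguish the integrable cases. The distinction comes from the maps which relate one such chart to another. The passage by the origin produces the Hamiltonian $G$, and the excursion along a radial orbit must respect its zeroes.

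Three questions are left open. For polynomial potentials there is no branching at the origin, and our method says nothing. For $k=1$ and $2$ we have completed the classification only when $U$ has finitely many harmonics. Finally, the absence of an analytic integral does not by itself give positive topological entropy, and we have not proved that the machine has a horseshoe for every $\mu>1$ other than $3$.

\end{document}
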